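\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dn}{\mathsf{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\QED}{\hfill\rule{1.5ex}{1.5ex}}
\allowdisplaybreaks

\begin{document}
\title{The Capacity of Private Non-Linear Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A user wishes to evaluate a function, symbol by symbol, on $K$ independent datasets replicated at $N$ non-colluding servers, while hiding the function from each server. Sun and Jafar showed that linear functions can be computed at the capacity of private information retrieval (PIR), $(1+1/N+\cdots+1/N^{K-1})^{-1}$, and left the non-linear case open for finite $K$. We determine the capacity for arbitrary functions in the limit of large fields. This is also the largest rate that can be guaranteed for every set of functions over every field. For $N,K\ge2$ it equals $1-1/N$, with exactly one exception: for $N=K=2$ it equals $4/7$. Hence non-linear computation is strictly more expensive than retrieval, and the known converse for PIR with dependent messages is not tight. We also find the exact worst-case download for arbitrarily dependent messages of given joint entropy, and show that the large-field capacity with $T$ colluding servers is $1-T/N$ whenever $K\ge(N+T)/(N-T)$. The converse holds for all schemes, linear or not. It uses the entropic polynomial Freiman--Ruzsa theorem and the polynomial method.
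\end{abstract}

\section{Introduction}

In the private computation problem \cite{SJ-PC,MM}, each of $N$ servers holds the same $K$ datasets. A user selects one of $M$ functions and must learn its values on the data, while no single server learns anything about the selection. The capacity is the largest number of function values obtained per downloaded symbol. If each function returns one dataset, this is private information retrieval (PIR), whose capacity is \cite{SJ-PIR}
\[
C_{\rm PIR}=\left(1+1/N+\cdots+1/N^{K-1}\right)^{-1}.
\]
Sun and Jafar \cite{SJ-PC} proved that the capacity remains $C_{\rm PIR}$ when all linear combinations of the datasets are allowed. For non-linear functions they achieved the rate $1-1/N$, which is optimal as $K\to\infty$, and they posed the case of finite $K$ as an open problem.

Later work kept the capacity for arbitrary functions between these two values. Chen, Wang and Jafar \cite{CWJ} showed that, for every ordering of dependent messages $W_1,\dots,W_M$, the download is asymptotically at least
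\begin{equation}\label{eq:cwj}
H(W_1)+\frac{H(W_2|W_1)}{N}+\cdots+\frac{H(W_M|W_1,\dots,W_{M-1})}{N^{M-1}}.
\end{equation}
The choice of ordering is studied in \cite{DOLR}. When the datasets are among the functions, (\ref{eq:cwj}) gives the bound $C_{\rm PIR}$ and no more. Obead, Lin, Rosnes and Kliewer \cite{OLRK} attained this bound with one additional non-linear function, and asked for a scheme that attains (\ref{eq:cwj}) in general. The rate of their scheme tends to $1-1/N$ as the number of uniformly distributed functions grows. Yakimenka, Lin and Rosnes \cite{YLR} found the capacity for monomials over large fields, under a condition on the characteristic. With $T$ colluding servers, Karpuk \cite{Karpuk} achieved the rate $1-T/N$ for arbitrary functions.

Our main result closes the gap for arbitrary functions over large fields. For all $N,K\ge2$ the capacity is $1-1/N$, except when $N=K=2$. In that case it is $4/7$, strictly between the earlier bounds $1/2$ and $2/3$. Both values come from one formula, which gives the worst-case download for dependent messages in terms of their joint entropy.

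The scheme is a modification of the query tree of \cite{SJ-PC}, and most of the paper is devoted to the converse. A server may code jointly and non-linearly over an unbounded number of symbols, so the converse must control an arbitrary answer. We show that if the function to be hidden is arbitrary, then every answer behaves, for the purpose of bounding the download, like a mixture of random hashes of various rates.

{\it Notation: We write $[a:b]=\{a,\dots,b\}$, which is empty if $b<a$, and $A_{\mathcal I}=(A_i)_{i\in\mathcal I}$. Equality in distribution is denoted by $\sim$. Logarithms and entropies are to base $2$, and all random variables take finitely many values. For $x,y\in\F_2^L$, $xy$ is the coordinatewise product, and $x\bmod S$ is the coset of the subspace $S$ that contains $x$. For a matrix $Y$, $Y_j$ is row $j$, and $Y\bmod S$ lists the cosets of all rows. A map on $\F_2^k$ acts on a $k\times L$ matrix column by column.}

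\section{Problem Statement and Definitions}

There are $N\ge2$ servers, each storing $K\ge2$ independent datasets of $L$ i.i.d.\ uniform symbols from $\F_q$. Let $X(l)\in\F_q^K$ collect the symbols at position $l$. A public set of functions $f_1,\dots,f_M:\F_q^K\to\F_q$ defines the messages
\[
W_m=(W_m(1),\dots,W_m(L)),\qquad W_m(l)=f_m(X(l)).
\]
To compute $W_\theta$, the user draws queries $Q_1^{[\theta]},\dots,Q_N^{[\theta]}$ independently of the data. Server $n$ returns an answer $A_n^{[\theta]}$. This is an arbitrary function of $Q_n^{[\theta]}$ and the data, with a length determined by the query. We require
\begin{equation}\label{eq:privacy}
\mbox{[Privacy]}\qquad Q_n^{[\theta]}\sim Q_n^{[1]}\quad\mbox{for all } n,\theta .
\end{equation}
The rate is $L/D$, where $D$ is the expected total download in $q$-ary symbols. A rate is achievable if it is attained by a sequence of schemes with $L\to\infty$ and vanishing probability of error. Fano's inequality then gives
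\begin{equation}\label{eq:correct}
\mbox{[Correctness]}\qquad H\big(W_\theta\,\big|\,A^{[\theta]}_{[1:N]},Q^{[\theta]}_{[1:N]}\big)=o(L).
\end{equation}
The capacity is the supremum of achievable rates. The field and the functions stay fixed as $L\to\infty$.

Let $C_q$ be the capacity when all functions $\F_q^K\to\F_q$ are allowed. It is the smallest capacity of any set of functions over $\F_q$. A function is \emph{balanced} if it takes each value equally often. For balanced functions our rate agrees with the entropy-normalized rate of \cite{CWJ,OLRK}.

\section{Capacity of Private Non-Linear Computation}

\begin{theorem}\label{thm:main}
For $N,K\ge2$, let
\[
C=\begin{cases}4/7,& N=K=2,\\ 1-1/N,&\mbox{otherwise.}\end{cases}
\]
The rate $C$ is achievable with zero error for every set of functions over every field. Conversely, $C_q\le C+O((\log q)^{-1/7})$, with a constant depending only on $N$ and $K$. Thus
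\[
\lim_{q\to\infty}C_q=\inf_q C_q=C.
\]
The upper bound also holds for the set of all balanced functions.
\end{theorem}

Since $C<C_{\rm PIR}$, for all $N,K\ge2$ and every sufficiently large field there is a set of functions for which no scheme attains (\ref{eq:cwj}). This answers the question of \cite{OLRK} in the negative.

The exceptional value is explained by letting the number of datasets be a real number. For $\nu>1$ and $\kappa\ge1$, define
\begin{equation}\label{eq:D}
\Dn(\nu,\kappa)=\max_{0\le\beta\le(\kappa-1)/2}\big(1+2\beta-(\nu-1)\beta^2\big)
=\begin{cases}\kappa-\dfrac{(\nu-1)(\kappa-1)^2}{4},&\kappa\le\dfrac{\nu+1}{\nu-1},\\[3mm]
\dfrac{\nu}{\nu-1},&\kappa\ge\dfrac{\nu+1}{\nu-1}.\end{cases}
\end{equation}
Then $C=1/\Dn(N,K)$, because $N=K=2$ is the only case with $K<(N+1)/(N-1)$.

Now consider the general model in the conclusion of \cite{SJ-PC}. The tuples $(W_1(l),\dots,W_M(l))$ are i.i.d.\ copies of an arbitrary source $(\omega_1,\dots,\omega_M)$. Put $H_{\max}=\max_mH(\omega_m)>0$, and let $D^*$ be the infimum of achievable downloads, in bits per position.

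\begin{theorem}\label{thm:dep}
For every $N\ge2$ and real $\kappa\ge1$,
\[
\sup\frac{D^*}{H_{\max}}=\Dn(N,\kappa),
\]
where the supremum is over all $M$ and all sources with $H(\omega_1,\dots,\omega_M)\le\kappa H_{\max}$.
\end{theorem}

The converse also covers $T$ colluding servers, $1\le T<N$. Here (\ref{eq:privacy}) is replaced by $Q_\cT^{[\theta]}\sim Q_\cT^{[1]}$ for every set $\cT$ of $T$ servers.

\begin{theorem}\label{thm:coll}
With $T$ colluding servers, the capacity for any set of functions that contains all balanced functions is at most $1/\Dn(N/T,K)+O((\log q)^{-1/7})$. If $K\ge(N+T)/(N-T)$, this capacity tends to $1-T/N$ as $q\to\infty$.
\end{theorem}

The rate $1-T/N$ in Theorem \ref{thm:coll} is achieved by the scheme of \cite{Karpuk}. All other assertions are proved below.

\section{The Achievable Scheme}\label{sec:scheme}

The low levels of the query tree of \cite{SJ-PC} contain many sums on few positions. For linear functions many of these sums are redundant, but for arbitrary functions we cannot count on this. We therefore replace the low levels by a direct download of the data at some positions. Starting a PIR scheme at a higher level from prefetched symbols is an idea of Wei, Banawan and Ulukus \cite{WBU}. Here all $M$ messages at a position can be prefetched for the price of $K$ symbols. The index pattern is that of \cite{SJ-PC} and of coded caching \cite{MN}.

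\subsection{Example $A$}

Let $N=K=2$, $M=4$ and $L=14$. After a private uniform permutation of the positions, write $X_l$ for the data at position $l$, and $a_l,b_l,c_l,d_l$ for the four function values. To compute $a$, the user downloads the following.
\[
\begin{array}{|c|c|}\hline
\mbox{Server 1}&\mbox{Server 2}\\\hline
X_1,X_2,X_3&X_4,X_5,X_6\\\hline
a_7+b_5+c_4&a_{10}+b_2+c_1\\
a_8+b_6+d_4&a_{11}+b_3+d_1\\
a_9+c_6+d_5&a_{12}+c_3+d_2\\
b_9+c_8+d_7&b_{12}+c_{11}+d_{10}\\\hline
a_{13}+b_{12}+c_{11}+d_{10}&a_{14}+b_9+c_8+d_7\\\hline
\end{array}
\]
Each server sends $6+4+1=11$ symbols, and all $14$ values of $a$ are recovered. The rate is $7/11$ for any four functions. For comparison, \cite{OLRK} achieves $8/13$ for four balanced functions that determine the data.

\subsection{Arbitrary $K,M,N$}

Fix $r\in[0:M-1]$ and form a forest with levels $r,\dots,M-1$. Each server owns one root, at level $r$. A vertex at level $j<M-1$ has $N-1$ children at level $j+1$, one owned by each of the other servers. So each server owns $(N-1)^{j-r}$ vertices at level $j$.

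A vertex $v$ at level $j$ receives one position $p_v(J)$ for each $j$-subset $J$ of $[1:M]\setminus\{\theta\}$. These positions are distinct over the whole forest, and $L$ is their total number. The user assigns them by a private, uniformly random bijection onto $[1:L]$.

For a root $v$, the user asks its owner for the data at all positions $p_v(J)$. For any other vertex $v$, with level $j$ and parent $v'$, extend $p_v$ to all $j$-subsets of $[1:M]$ by setting
\[
p_v(J)=p_{v'}(J\setminus\{\theta\})\quad\mbox{when }\theta\in J.
\]
The user sends this extended map to the owner of $v$, who returns
\begin{equation}\label{eq:sum}
\Sigma_v(I)=\sum_{m\in I}W_m\big(p_v(I\setminus\{m\})\big)\qquad\mbox{for all }I\subseteq[1:M],\ |I|=j+1.
\end{equation}

For a root $v$, the user can compute $W_\theta$ at its positions, and also the sums (\ref{eq:sum}) with $\theta\notin I$. For any other vertex and any $J\not\ni\theta$,
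\[
W_\theta(p_v(J))=\Sigma_v(J\cup\{\theta\})-\Sigma_{v'}(J).
\]
Hence $W_\theta$ is recovered without error. Privacy is proved in Section \ref{sec:privacy}.

\section{Proof of Optimality}

\subsection{Download of the Scheme}

Suppose that the data at one position costs $\kappa$ symbols, so that $\kappa=K$ in Theorem \ref{thm:main}. Put
\[
b_j=(N-1)^{j-r}\binom{M-1}{j},\qquad b=\sum_{j=r}^{M-1}b_j,\qquad \beta=\frac{M-1-r}{r+1}.
\]
Then $L=Nb$ and $b_{r+1}=(N-1)\beta b_r$. By Pascal's identity, a server sends $b_j+b_{j+1}/(N-1)$ symbols at level $j>r$. It sends $\kappa b_r$ symbols at level $r$. Therefore
\begin{equation}\label{eq:rate}
\frac DL=\frac N{N-1}-\Big(\frac N{N-1}-\kappa+\beta\Big)\frac{b_r}{b}.
\end{equation}
We may increase $M$ by adding dummy functions. Taking $r=0$ and $M\ge\kappa$ gives $D/L\le N/(N-1)$.

If $\kappa<(N+1)/(N-1)$ is rational, choose $M$ and $r$ so that $\beta=(\kappa-1)/2$. Then $b_{j+1}/b_j\le(N-1)\beta<1$ for $j\in[r:M-1]$, so $b_r/b\ge1-(N-1)\beta$. Now (\ref{eq:rate}) gives
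\[
\frac DL\le\frac N{N-1}-\frac{(1-(N-1)\beta)^2}{N-1}=\Dn(N,\kappa).
\]
This proves achievability in Theorem \ref{thm:main}.

For Theorem \ref{thm:dep}, treat $\ell$ source positions as one position of the scheme. Encode each message there with a fixed-length source code of $\ell H_{\max}+o(\ell)$ bits, and form the sums (\ref{eq:sum}) from these bit strings. At the roots, encode all messages jointly with $\ell\kappa H_{\max}+o(\ell)$ bits. The number of codewords used does not depend on $\ell$, so the error probability can be made to vanish as $\ell\to\infty$. Thus $D^*\le\Dn(N,\kappa)H_{\max}$. Irrational $\kappa$ follows by continuity.

\subsection{Converse for Binary Strings}\label{sec:binary}

We first let the data at each position be a string of $k$ bits. The desired function returns the first $w$ bits of the image of that string under a secret permutation of $\F_2^k$.

\begin{lemma}\label{lem:conv}
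Fix $1\le T<N$ and $\kappa_0\ge1$. There is a constant $c$ such that the following holds for all $L$ and all $w\le k\le\kappa_0w$. Let $X$ be uniform on $\F_2^{k\times L}$, let $\sigma$ be a uniform permutation of $\F_2^k$, and put $Y=\sigma(X)$. Suppose that $(\sigma,Q_{[1:N]})$ is independent of $X$, that $Q_\cT$ is independent of $\sigma$ whenever $|\cT|=T$, and that $A_n$ is a function of $(Q_n,X)$. Then
\[
\sum_{n=1}^NH(A_n|Q_n)\ge wL\big(\Dn(N/T,k/w)-ck^{-1/7}\big)-ce,
\]
where $e=H(Y_{[1:w]}|A_{[1:N]},Q_{[1:N]},\sigma)$.
\end{lemma}

The constant does not depend on $L$, which allows us to take $L\to\infty$ first. The proof rests on two further lemmas.

Let $Y$ be uniform on $\F_2^{k\times L}$. Call a random variable $B$ a \emph{symmetric observation} of $Y$ if, for every permutation $\tau$ of $\F_2^k$, there is a bijection $\pi_\tau$ of the alphabet of $B$ such that
\begin{equation}\label{eq:sym}
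(\pi_\tau(B),\tau(Y))\sim(B,Y).
\end{equation}
For $t\in[0:k-1]$, define
\[
s_t=H(Y_{t+1}|B,Y_{[1:t]}),\qquad h_t=H(Y|B,Y_{[1:t]})=\sum_{j=t}^{k-1}s_j,\qquad \Phi_t=(k-t)s_t-h_t .
\]
Applying (\ref{eq:sym}) to permutations of the rows shows that $L\ge s_0\ge\cdots\ge s_{k-1}\ge0$. In particular $\Phi_t\ge0$. From now on, $\epsilon=k^{-1/7}$.

\begin{lemma}[Perturbation]\label{lem:pert}
Let $B$ be a symmetric observation of $Y$. For all but $O(\epsilon k)$ values of $t$, there is a subspace $S^*\subseteq\F_2^L$, determined by $(B,Y_{[1:t]})$, with the following properties.
\begin{enumerate}
\item[(i)] $H(Y_{t+1}\bmod S^*\,|\,B,Y_{[1:t]})=O(\epsilon L)$.
\item[(ii)] If $U$ is any random $k\times L$ matrix, jointly distributed with $(B,Y)$, whose rows lie in $S^*$, then
\[
H(Y+U|B)-H(Y|B)\le\Phi_t+O(\epsilon kL).
\]
\end{enumerate}
The implied constants are absolute.
\end{lemma}

{\it Example 1: Let $B$ consist of a random hash function with $aL$ output bits and its value at $Y$. For $t<k-a$ we have $s_t\approx L$ and $\Phi_t\approx aL$, and we may take $S^*=\F_2^L$. For $t>k-a$ we have $s_t\approx0$ and $\Phi_t\approx0$, and we may take $S^*=\{0\}$. For a general answer, the role of the rate $a$ will be played by a random variable.}

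\begin{lemma}[Resampling]\label{lem:res}
Let $Y$ be uniform on $\F_2^{m\times L}$, $m\ge3$, and let $S\subseteq\F_2^L$ be a subspace determined by $Y$. Given $Y$, let the rows of $U$ be independent and uniform on $S$. Then
\[
H(Y+U)\ge(m-3-\log(2m))L.
\]
\end{lemma}

Lemma \ref{lem:res} is proved in Section \ref{sec:res}, and Lemma \ref{lem:pert} in Section \ref{sec:pert}.

\medskip
\noindent{\it Proof of Lemma \ref{lem:conv}:} We may assume that $k$ is large. Constants may depend on $N$ and $\kappa_0$. Put $\nu=N/T$, $\Omega=(\sigma,Q_{[1:N]})$ and $Z=A_{[1:N]}$. Let $\E_\cT$ denote the average over all sets of $T$ servers.

The matrix $Y$ is uniform and independent of $\Omega$. Since $\sigma$ is independent of $(X,Q_\cT,A_\cT)$, the variable $B_\cT=(\sigma,Q_\cT,A_\cT)$ is a symmetric observation of $Y$. The map $\pi_\tau$ replaces $\sigma$ by $\tau\sigma$. Denote the associated quantities by $s_t^\cT,h_t^\cT,\Phi_t^\cT$. Because $A_\cT$ is a function of $(\sigma,Q_\cT,Y)$,
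\begin{equation}\label{eq:same}
H(Y|A_\cT,\Omega)=H(Y|B_\cT).
\end{equation}
For the user, define
\[
z_t=H(Y_{t+1}|Z,\Omega,Y_{[1:t]}),\qquad g_t=H(Y|Z,\Omega,Y_{[1:t]}),\qquad m_t=k-t+w.
\]

\noindent{\bf Step 1: An inequality for each $t$.} Fix $t\in[w:k-1]$ for which Lemma \ref{lem:pert} applies to every $B_\cT$. This excludes $O(\epsilon k)$ values. Let $S$ be the intersection of the resulting subspaces $S^*_\cT$. It is determined by $(Z,\Omega,Y_{[1:t]})$. The cosets of a vector modulo all $S^*_\cT$ determine its coset modulo $S$, so property (i) gives
\begin{equation}\label{eq:dim}
z_t\le\E\dim S+O(\epsilon L).
\end{equation}

Let rows $w+1,\dots,t$ of $U$ be zero. Given $(Y,\Omega)$, let its other $m_t$ rows be independent and uniform on $S$. Put $Y'=Y+U$ and $\gamma=kL-H(Y'|\Omega)$. Lemma \ref{lem:res}, applied for each value of $(\Omega,Y_{[w+1:t]})$, gives $0\le\gamma=O(L\log k)$. For any function $F$ of $(Y,\Omega)$, the chain rule gives
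\begin{equation}\label{eq:id}
H(F|Y',\Omega)=H(Y'|F,\Omega)-H(Y|F,\Omega)+\gamma.
\end{equation}
For $F=A_\cT$, equation (\ref{eq:same}) and property (ii) yield
\begin{equation}\label{eq:up}
H(A_\cT|Y',\Omega)\le\Phi_t^\cT+O(\epsilon kL).
\end{equation}
For $F=Z$, we use
\begin{align*}
H(Y'|Z,\Omega)&\ge H(Y_{[w+1:t]}|Z,\Omega)+H(Y'|Y,\Omega)=H(Y_{[w+1:t]}|Z,\Omega)+m_t\,\E\dim S,\\
H(Y|Z,\Omega)&\le H(Y_{[w+1:t]}|Z,\Omega)+e+g_t.
\end{align*}
Together with (\ref{eq:dim}) and (\ref{eq:id}), these give
\begin{equation}\label{eq:low}
H(Z|Y',\Omega)\ge m_tz_t-g_t-e-O(\epsilon kL).
\end{equation}
By Han's inequality, $H(Z|Y',\Omega)\le\nu\,\E_\cT H(A_\cT|Y',\Omega)$. So (\ref{eq:up}) and (\ref{eq:low}) imply
\begin{equation}\label{eq:key}
m_tz_t-g_t\le\nu\,\E_\cT\Phi_t^\cT+e+O(\epsilon kL).
\end{equation}
For the excluded values of $t$, the left side is at most $kL$.

\smallskip
\noindent{\bf Step 2: Summing over $t$.} Since $s_t^\cT$ is non-increasing in $t$, there is a random integer $a\in[0:k]$ with $\Pr(a<k-t)=\E_\cT s_t^\cT/L$ for all $t\in[0:k-1]$. Then $\E_\cT h_t^\cT=L\,\E(k-t-a)^+$, and hence
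\begin{equation}\label{eq:a}
\E_\cT\Phi_t^\cT=L\,\E\big[a\,1(a<k-t)\big],\qquad \E_\cT H(A_\cT|\Omega)=L\,\E a.
\end{equation}
We have $g_t-g_{t+1}=z_t$, $g_k=0$ and $m_w=k$, which give the telescoping sums
\begin{align*}
\sum_{t=w}^{k-1}\frac{m_tz_t-g_t}{m_tm_{t+1}}&=\sum_{t=w}^{k-1}\Big(\frac{g_t}{m_t}-\frac{g_{t+1}}{m_{t+1}}\Big)=\frac{g_w}{k},\\
\sum_{t=w}^{k-1}\frac{1(a<k-t)}{m_tm_{t+1}}&=\Big(\frac1{a+w}-\frac1k\Big)^+.
\end{align*}
Divide (\ref{eq:key}) by $m_tm_{t+1}L\ge w^2L$ and sum over $t$, using the trivial bound for the excluded values. With $\eta=\epsilon+e/(wL)$, the result is
\[
\frac{g_w}{kL}\le\nu\,\E\Big(\frac a{a+w}-\frac ak\Big)^++O(\eta).
\]
On the other hand, $g_w=kL-H(Z|\Omega)-e\ge kL-\nu L\,\E a-e$, by Han's inequality and (\ref{eq:a}). Writing $\alpha=a/w$ and $\kappa=k/w$, we obtain
\begin{equation}\label{eq:single}
1\le\nu\,\E\max\Big\{\frac\alpha\kappa,\frac\alpha{1+\alpha}\Big\}+O(\eta).
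\end{equation}

\noindent{\bf Step 3: Optimization.} For $0\le\beta\le(\kappa-1)/2$ and $0\le\alpha\le\kappa$,
\[
\max\Big\{\frac\alpha\kappa,\frac\alpha{1+\alpha}\Big\}\le\frac{\alpha+\beta^2}{(1+\beta)^2}.
\]
For the first term it suffices to check $\alpha=0$ and $\alpha=\kappa$. For the second term the inequality is equivalent to $(\alpha-\beta)^2\ge0$. Thus (\ref{eq:single}) gives
\[
\nu\,\E\alpha\ge1+2\beta-(\nu-1)\beta^2-O(\eta).
\]
By (\ref{eq:a}) and subadditivity, $\nu wL\,\E\alpha\le\sum_nH(A_n|Q_n)$. Maximizing over $\beta$ completes the proof. \QED

\subsection{Converse for Theorems \ref{thm:main}--\ref{thm:coll}}

For Theorem \ref{thm:dep}, put $k=\lfloor\kappa w\rfloor$ and let $x$ be uniform on $\F_2^k$. For each permutation $\sigma$, let $\omega_\sigma$ be the first $w$ bits of $\sigma(x)$. This source has $H_{\max}=w$ and joint entropy at most $\kappa w$. Run any scheme with a uniformly random desired index $\sigma$. Lemma \ref{lem:conv} applies with $T=1$ and $e=o(L)$. Letting $L\to\infty$ and then $w\to\infty$ proves the theorem.

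For a large field $\F_q$, put
\[
w=\lfloor\log(q/\log q)\rfloor,\qquad k=\lfloor\log(q^K/\log q)\rfloor.
\]
Split $\F_q^K$ into parts of size $2^k$ and a remainder of size between $q^K/\log q$ and $2q^K/\log q$. Identify each part with $\F_2^k$. Given $\sigma$, the first $w$ bits of $\sigma(x)$ divide the points $x$ outside the remainder into $2^w$ classes of equal size. This size is at most
\[
2^{-w}q^K(1-1/\log q)\le(q/2^w-1)q^{K-1}\le\lfloor q/2^w\rfloor q^{K-1}.
\]
Give each class its own $\lfloor q/2^w\rfloor$ elements of $\F_q$, and map the class into them, using each at most $q^{K-1}$ times. Then map the remainder so that every element is used exactly $q^{K-1}$ times. The resulting function $f_\sigma$ is balanced. Outside the remainder, its value determines the first $w$ bits of $\sigma(x)$.

Run a $T$-private scheme with desired function $f_\sigma$, for uniform $\sigma$. Let $\Gamma$ record, for every position $l$, the part that contains $X(l)$, or $X(l)$ itself if it lies in the remainder. Then $\Gamma$ is independent of $(\sigma,Q_{[1:N]})$. Given $\Gamma$, Lemma \ref{lem:conv} applies to the positions outside the remainder. Their expected number is at least $(1-2/\log q)L$, and the expected value of $e$ is $o(L)$ by (\ref{eq:correct}). Hence
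\[
D\log q\ge\sum_nH(A_n|Q_n,\Gamma)\ge wL\Big(1-\frac2{\log q}\Big)\big(\Dn(N/T,k/w)-ck^{-1/7}\big)-o(L).
\]
Both $w/\log q-1$ and $k/w-K$ are $O(\log\log q/\log q)$, and $\Dn$ is Lipschitz in $\kappa$. Therefore
\[
\liminf_{L\to\infty}D/L\ge\Dn(N/T,K)-O((\log q)^{-1/7}).
\]
This is the converse of Theorem \ref{thm:coll}. The case $T=1$ is the converse of Theorem \ref{thm:main}.

\subsection{Proof of the Resampling Lemma}\label{sec:res}

We follow the analysis of randomness mergers by Dvir, Kopparty, Saraf and Sudan \cite{DKSS}, and use two facts from Section 2 of that paper. First, a Hasse derivative of order $i$ lowers the multiplicity of a zero by at most $i$, and restriction to a line does not lower it. Second, for a non-zero polynomial of degree at most $d$ in $L$ variables over a finite field $\F$, the multiplicities at the points of $\F^L$ sum to at most $d|\F|^{L-1}$.

Identify the columns with elements of $\F=\F_{2^m}$. The matrices with all rows in $S$ form an $\F$-linear subspace of $\F^L$. So $Y+U\sim Y+\mu U$, where $\mu$ is independent and uniform on $\F\setminus\{0\}$. Let $\mathcal B$ be the set of values that $Y+U$ takes with probability greater than $(2m/|\F|)^L$. Then $|\mathcal B|<(|\F|/(2m))^L$. Let $\mathcal N$ be the set of $y\in\F^L$ for which some $u\in\F^L$ satisfies $y+\mu u\in\mathcal B$ for at least $|\F|/m$ values of $\mu\in\F$.

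Take a large integer $\ell$ and put $d=\lceil\ell|\F|/m\rceil-1$. Then $|\mathcal B|\binom{2\ell+L-1}{L}<\binom{d+L}{L}$, so some non-zero polynomial of degree at most $d$ vanishes with multiplicity $2\ell$ on $\mathcal B$. Restrict any of its derivatives of order less than $\ell$ to the line associated with $y\in\mathcal N$. The restriction has at least $\ell|\F|/m>d$ zeros counted with multiplicity, so it is identically zero. Hence the polynomial has multiplicity at least $\ell$ on $\mathcal N$. The second fact gives $\ell|\mathcal N|\le d|\F|^{L-1}$, so $|\mathcal N|<|\F|^L/m$.

It follows that
\[
\Pr(Y+U\in\mathcal B)\le\Pr(Y\in\mathcal N)+\frac{|\F|/m}{|\F|-1}\le\frac3m.
\]
Therefore $H(Y+U)\ge(1-3/m)(m-\log(2m))L$, which implies the lemma. \QED

\section{Proof of the Perturbation Lemma}\label{sec:pert}

A \emph{block subspace} of $\F_2^L$ is the span of the indicator vectors of some disjoint non-empty sets, called its blocks. Its vectors are those that are constant on each block and zero outside the blocks. The proof has three stages. We show that, given $B$ and $t$ rows of $Y$, the remaining rows lie essentially in cosets of a block subspace. We then show that this subspace hardly depends on which $t$ linear combinations of the rows were revealed. Finally, we condition on a noisy version of it.

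We use the metric $\delta(S,S')=\dim(S+S')-\dim(S\cap S')$ on subspaces. Given $S$, $S'$ and $x\bmod S'$, there are at most $2^{\delta(S,S')}$ possibilities for $x\bmod S$. If $S,S'$ are block subspaces with sets of blocks $\mathcal P,\mathcal P'$, then
\begin{equation}\label{eq:l1}
\delta(S,S')\le|\mathcal P\triangle\mathcal P'|\le3\delta(S,S').
\end{equation}
Indeed, $S\cap S'$ is closed under products, so it is a block subspace. Each of its blocks either belongs to $\mathcal P\cap\mathcal P'$ or contains at least three members of $\mathcal P\triangle\mathcal P'$. Thus $0\le\dim(S\cap S')-|\mathcal P\cap\mathcal P'|\le|\mathcal P\triangle\mathcal P'|/3$, which gives (\ref{eq:l1}).

We need two published results.

\smallskip
\noindent{\bf Entropic polynomial Freiman--Ruzsa theorem} \cite[Theorem 1.8]{GGMT}. Let $\xi,\xi'$ be i.i.d.\ in $\F_2^L$, and put $\eta=H(\xi+\xi')-H(\xi)$. There is a subspace $G$ such that
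\[
2H(\xi+\xi_G)-H(\xi)-\dim G\le11\eta,
\]
where $\xi_G$ is independent of $\xi$ and uniform on $G$. Since $H(\xi+\xi_G)=H(\xi\bmod G)+\dim G\ge H(\xi)$, it follows that
\begin{equation}\label{eq:pfr}
H(\xi\bmod G)\le11\eta,\qquad\dim G\le H(\xi)+11\eta.
\end{equation}

\noindent{\bf Spectrum of the Grassmann graph} \cite[Theorem 9.3.3]{BCN}. Join two $t$-dimensional subspaces of $\F_2^k$ if their sum has dimension $t+1$. This graph is connected and regular, with eigenvalues
\[
2^{j+1}(2^{t-j}-1)(2^{k-t-j}-1)-(2^j-1),\qquad j\in[0:\min(t,k-t)].
\]
The second largest is at most half of the degree. So every map $\psi$ from the vertices to a Euclidean space satisfies
\begin{equation}\label{eq:poin}
\E_{V,V'\ \rm independent}\|\psi(V)-\psi(V')\|^2\le2\,\E_{V,V'\ \rm adjacent}\|\psi(V)-\psi(V')\|^2.
\end{equation}

\subsection{Subspaces That Are Nearly Closed under Products}

\begin{lemma}\label{lem:alg}
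Let $G\subseteq\F_2^L$ be a subspace of dimension $n$, and let $G_1,G_2,G_3$ be cosets of $G$. Suppose that $xy\in G_3$ for at least $2^{2n-r}$ pairs $(x,y)\in G_1\times G_2$. Then $\delta(G,S)\le56r$ for some block subspace $S$.
\end{lemma}

Steps 1 and 2 below are a form of the known comparison between the analytic rank and the slice rank of a trilinear form \cite{AKZ,Lampert}, and Step 2 adapts an argument of Flanders \cite{Flanders}. Step 3 is related to Kneser's theorem for codes \cite{MZ}.

\medskip
\noindent{\it Proof:} {\bf Step 1.} For $u\in\F_2^L$, define $\phi_u:G\to\F_2^L/G$ by $\phi_u(g)=ug\bmod G$. Its rank $\rho(u)$ is subadditive in $u$. Let $(x,y)$ be uniform on the given pairs. Given $y$, the vector $x$ is uniform on a coset of $\ker\phi_y$. Hence $n-\E\rho(y)=H(x|y)\ge n-r$, so $\E\rho(y)\le r$. Likewise $\E\rho(x)\le r$.

Fix $y$ with $\rho(y)+\E[\rho(x)|y]\le2r$. The subspace $G'=\ker\phi_y$ has codimension at most $2r$ in $G$. For $u\in G'$, the vectors $x$ and $x+u$ have the same conditional law, so $\rho(u)\le2\E[\rho(x)|y]\le4r$.

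\smallskip
\noindent{\bf Step 2.} Consider any vector space of linear maps over $\F_2$, with maximum rank $\rho$. We claim that all these maps send a common subspace of codimension at most $2\rho$ into a common subspace of dimension at most $2\rho$.

This is clear for $\rho=0$. Otherwise choose $\phi^0$ of rank $\rho$, and bases in which its matrix is ${\rm diag}(I_\rho,0)$. For any $\phi$ in the space, the lower right block represents the induced map from $\ker\phi^0$ to the cokernel of $\phi^0$. Let it have rank $\rho'$, and pick an invertible $\rho'\times\rho'$ submatrix of it. Keep only its rows and columns, together with the first $\rho$ rows and columns. Its Schur complements in $\phi$ and in $\phi+\phi^0$ differ by $I_\rho$, so their ranks sum to at least $\rho$. Therefore
\[
2\rho\ge{\rm rank}\,\phi+{\rm rank}(\phi+\phi^0)\ge2\rho'+\rho.
\]
All induced maps thus have rank at most $\rho/2$. Applying induction to them costs a further codimension and dimension of at most $\rho$ each, which proves the claim.

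Apply the claim to $\{\phi_u:u\in G'\}$. We obtain $G''\subseteq G$ of codimension at most $8r$, and $G^+\supseteq G$ of dimension at most $n+8r$, such that $ug\in G^+$ for all $u\in G'$ and $g\in G''$. Put $G^-=G'\cap G''$. It has codimension at most $10r$ in $G$, and the product of any two of its vectors lies in $G^+$.

\smallskip
\noindent{\bf Step 3.} Let $I$ be an information set of $G^-$, that is, a set of coordinates onto which $G^-$ projects bijectively. Let $(g^i)_{i\in I}$ be the basis of $G^-$ that projects to the unit vectors. Extend $I$ to an information set $I\cup J$ of $G^+$, with $|J|\le18r$. Let $G^0$ consist of the vectors of $G^-$ that vanish on $J$. Its codimension in $G$ is at most $28r$.

If $x\in G^0$, $i\in I$ and $x_i=0$, then $xg^i\in G^+$ vanishes on $I\cup J$, so $xg^i=0$. Now let $j$ be a coordinate that is not identically zero on $G^0$, and choose $i\in I$ with $g^i_j=1$. On $G^0$, $x_i=0$ implies $x_j=0$. Over $\F_2$ this forces the functionals $x_i$ and $x_j$ to coincide on $G^0$. So the coordinates define at most $|I|\le n$ distinct non-zero functionals on $G^0$.

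Form one block from the coordinates that define each of these functionals. The resulting block subspace $S$ contains $G^0$ and has dimension at most $n$. Hence $\delta(G,S)\le2(n-\dim G^0)\le56r$. \QED

\subsection{The Block Structure of a Symmetric Observation}

For a row vector $v\in\F_2^k$, $vY$ is a linear combination of the rows of $Y$. For a subspace $V$, write $VY=(vY)_{v\in V}$. Let $V_0$ be the span of the first $t$ unit vectors.

\begin{lemma}\label{lem:struct}
Let $B$ be a symmetric observation, let $t\in[1:k-3]$, and put $\Delta=s_{t-1}-s_{t+1}$. For each $t$-dimensional $V\subseteq\F_2^k$ there is a block subspace $S_V$, determined by $(B,VY)$, such that
\begin{equation}\label{eq:local}
\E\dim S_V\le s_t+O(\Delta),\qquad H(vY\bmod S_V\,|\,B,VY)=O(\Delta)\quad\mbox{for all }v.
\end{equation}
These subspaces can be chosen so that, for $V$ uniform and independent of $(B,Y)$,
\begin{equation}\label{eq:global}
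\E\,\delta(S_{V_0},S_V)=O(\Delta).
\end{equation}
\end{lemma}

\noindent{\it Proof:} By (\ref{eq:sym}), it suffices to prove (\ref{eq:local}) for $V=V_0$. Put $\Lambda=(B,Y_{[1:t]})$.

\smallskip
\noindent{\bf Step 1: Sums.} We use the entropic Balog--Szemer\'edi--Gowers argument (see \cite{GGMT}). Let $\widetilde Y$ be a conditionally independent copy of $Y_{t+1}$ given $\Lambda$. Conditionally on $(B,Y_{[1:t-1]})$, each of the pairs
\[
(Y_{t+1},\widetilde Y),\qquad(Y_{t+1}+Y_t,\widetilde Y+Y_t)
\]
has entropy at most $2s_{t-1}$, and each determines $Y_{t+1}+\widetilde Y$. Together they have entropy $s_{t-1}+2s_t$. Submodularity gives
\[
H(Y_{t+1}+\widetilde Y|\Lambda)\le3s_{t-1}-2s_t\le s_t+3\Delta.
\]
Apply (\ref{eq:pfr}) for each value of $\Lambda$ and average. We get a subspace $G$, determined by $\Lambda$, with
\begin{equation}\label{eq:G}
H(Y_{t+1}\bmod G\,|\,\Lambda)=O(\Delta),\qquad\E\dim G\le s_t+O(\Delta).
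\end{equation}

\noindent{\bf Step 2: Products.} Let $\xi$ be either $vY$, with $v$ outside the span of the first $t+1$ unit vectors, or
\begin{equation}\label{eq:toffoli}
\xi=Y_{t+3}+Y_{t+1}Y_{t+2}.
\end{equation}
In both cases $Y_1,\dots,Y_t,\xi,\xi+Y_{t+1}$ are the first $t+2$ rows of $\tau(Y)$ for some permutation $\tau$. By (\ref{eq:sym}), $I(\xi;\xi+Y_{t+1}|\Lambda)=s_t-s_{t+1}\le\Delta$. Thus
\[
H(\xi\bmod G\,|\,\Lambda)\le\Delta+H(\xi\bmod G\,|\,\Lambda,\xi+Y_{t+1})\le\Delta+H(Y_{t+1}\bmod G\,|\,\Lambda)=O(\Delta).
\]
For the remaining $v$, the bound $H(vY\bmod G\,|\,\Lambda)=O(\Delta)$ follows directly from (\ref{eq:G}).

Let $\Psi$ list the cosets modulo $G$ of $Y_{t+1}$, $Y_{t+2}$ and $Y_{t+1}Y_{t+2}$. The last vector is the sum of $Y_{t+3}$ and (\ref{eq:toffoli}), so $H(\Psi|\Lambda)=O(\Delta)$. Let $r(G)$ be the least $r$ for which $G$ satisfies the hypothesis of Lemma \ref{lem:alg} with some three cosets. Given $(\Lambda,\Psi)$, the pair $(Y_{t+1},Y_{t+2})$ takes at most $2^{2\dim G-r(G)}$ values. Hence
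\[
2\,\E\dim G-\E\,r(G)\ge H(Y_{t+1},Y_{t+2}|\Lambda,\Psi)\ge2s_t-O(\Delta).
\]
By (\ref{eq:G}), $\E\,r(G)=O(\Delta)$. Lemma \ref{lem:alg} provides a block subspace $S_{V_0}$, determined by $G$, with $\E\,\delta(G,S_{V_0})=O(\Delta)$. This proves (\ref{eq:local}).

\smallskip
\noindent{\bf Step 3: Changing $V$.} Let $V,V'$ be adjacent, and take $v\notin V+V'$. By (\ref{eq:sym}) and (\ref{eq:local}),
\[
s_{t+1}=H(vY|B,(V+V')Y)\le\E\dim(S_V\cap S_{V'})+O(\Delta).
\]
So $\E\,\delta(S_V,S_{V'})\le2s_t-2s_{t+1}+O(\Delta)=O(\Delta)$.

For each value of $(B,Y)$, let $\psi(V)$ be the $0$--$1$ vector, indexed by the subsets of $[1:L]$, that marks the blocks of $S_V$. By (\ref{eq:l1}), $\|\psi(V)-\psi(V')\|^2$ is within a factor $3$ of $\delta(S_V,S_{V'})$. Now (\ref{eq:poin}) gives $\E\,\delta(S_V,S_{V'})=O(\Delta)$ also for independent uniform $V,V'$. Therefore (\ref{eq:global}) holds with some fixed $V_1$ in place of $V_0$.

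Finally, choose an invertible matrix $\tau$ with $V_1\tau=V_0$. Evaluate the function that defines $S_V$ at $(\pi_\tau(B),V\tau Y)$, and assign the result to the subspace $V\tau$. By (\ref{eq:sym}), the new family satisfies both (\ref{eq:local}) and (\ref{eq:global}). \QED

\medskip
Equation (\ref{eq:toffoli}) is the only place where symmetry under a non-linear permutation is used. It forces the block structure, without which the embedding $\psi$ would not be available.

\subsection{Completion of the Proof}

Put $n=\lceil\epsilon^2k\rceil$. Fix $t\in[1:k-n-3]$ such that
\begin{equation}\label{eq:good}
s_{t-1}-s_{t+1}\le\epsilon^6L,\qquad s_t-s_{t+n}\le\epsilon L.
\end{equation}
Summed over $t$, the two differences are at most $2L$ and $nL$. So at most $n+3+2\epsilon^{-6}+n/\epsilon=O(\epsilon k)$ values of $t$ are excluded. Take the subspaces of Lemma \ref{lem:struct} and write $S_0=S_{V_0}$.

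Let $S^*$ be spanned by the blocks of $S_0$ of size at most $1/\epsilon$. At most $\epsilon L$ blocks are discarded, so property (i) follows from (\ref{eq:local}). Now let $U$ be as in property (ii).

\smallskip
\noindent{\bf Step 1: Adding noise to $S_0$.} Although $S_V$ is close to $S_0$, their difference may carry much information. We remove this information with the exponential mechanism of McSherry and Talwar \cite{MT}. Let $p(\cdot|b)$ be the law of $S_0$ given $B=b$, and put $\lambda=k/\epsilon^3$. For a block subspace $S'$, define a distribution on block subspaces by
\[
P_{b,S'}(S'')=\frac{p(S''|b)\,2^{-\lambda\delta(S'',S')}}{\zeta(b,S')},
\]
where $\zeta(b,S')$ is the normalizing constant. Given $(B,Y,U)$, draw $S$ from $P_{B,S_0}$.

The relative entropy of $P_{B,S_0}$ with respect to $p(\cdot|B)$ is non-negative, and $\zeta(B,S_0)\ge p(S_0|B)$. Hence $\lambda\,\E\,\delta(S,S_0)\le-\E\log\zeta(B,S_0)\le H(S_0|B)\le kL$, that is,
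\begin{equation}\label{eq:close}
\E\,\delta(S,S_0)\le\epsilon^3L.
\end{equation}

Let ${\bf v}=(v_1,\dots,v_k)$ be a uniform ordered basis of $\F_2^k$, independent of everything else, and let $V$ be the span of $v_1,\dots,v_t$. By the triangle inequality, $P_{B,S_0}\le2^{2\lambda\delta(S_0,S_V)}P_{B,S_V}$ pointwise. The distribution $P_{B,S_V}$ is determined by $(B,{\bf v},VY)$. Using it as the reference distribution for the mutual information, we get from (\ref{eq:global}) and (\ref{eq:good}) that
\[
I(Y;S\,|\,B,{\bf v},VY)\le\E\log\frac{P_{B,S_0}(S)}{P_{B,S_V}(S)}\le2\lambda\,\E\,\delta(S_0,S_V)=O(\epsilon^3kL).
\]
Also, by (\ref{eq:local}), (\ref{eq:global}) and (\ref{eq:close}),
\[
H(Y\bmod S\,|\,B,{\bf v},VY,S)\le H(Y\bmod S_V\,|\,B,{\bf v},VY)+k\,\E\,\delta(S,S_V)=O(\epsilon^3kL).
\]
So the variable $E=(S,\,Y\bmod S)$ satisfies
\begin{equation}\label{eq:leak}
I(Y;E\,|\,B,{\bf v},VY)=O(\epsilon^3kL).
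\end{equation}

\noindent{\bf Step 2: The entropy of $Y$ given $E$.} Put
\[
s'_j=H(v_{j+1}Y\,|\,B,E,{\bf v},v_1Y,\dots,v_jY),\qquad j\in[0:k-1].
\]
By (\ref{eq:sym}), $s'_j\le s_j$. The basis vectors are exchangeable and independent of $(B,Y,E)$, so $s'_j$ is non-increasing. The left side of (\ref{eq:leak}) equals $\sum_{j\ge t}(s_j-s'_j)$. Keeping its first $n$ terms gives $n(s_{t+n}-s'_t)\le O(\epsilon^3kL)$. With (\ref{eq:good}), this yields $s'_t\ge s_t-O(\epsilon L)$. Therefore
\begin{equation}\label{eq:Ylow}
H(Y|B,E)=\sum_{j=0}^{k-1}s'_j\ge ts'_t+\sum_{j\ge t}s'_j\ge ts_t+h_t-O(\epsilon kL).
\end{equation}

\noindent{\bf Step 3: The entropy of $Y+U$ given $E$.} Obtain $U^\circ$ from $U$ by setting to zero the columns in the blocks common to $S^*$ and $S$. The rows of $U-U^\circ$ lie in $S$. By (\ref{eq:l1}), the non-zero columns of $U^\circ$ lie in at most $3\delta(S,S_0)$ blocks, each of size at most $1/\epsilon$. Describe $U^\circ$ by its set of non-zero columns and their values. Then (\ref{eq:close}) gives $H(U^\circ)\le L+3\epsilon^2kL$. Since $E$ and $U^\circ$ determine $(Y+U)\bmod S$,
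\begin{equation}\label{eq:Yup}
H(Y+U|B,E)\le H(U^\circ)+k\,\E\dim S\le ks_t+O(\epsilon kL).
\end{equation}

Finally, $E$ is independent of $U$ given $(B,Y)$, so $I(Y+U;E|B)\le I(Y;E|B)$. With (\ref{eq:Ylow}) and (\ref{eq:Yup}), this gives
\[
H(Y+U|B)-H(Y|B)\le H(Y+U|B,E)-H(Y|B,E)\le(k-t)s_t-h_t+O(\epsilon kL).
\]
This is property (ii), and Lemma \ref{lem:pert} is proved. \QED

\section{Proof of Privacy}\label{sec:privacy}

In the scheme of Section \ref{sec:scheme}, the query to a server is a list of positions. It has $\binom{M-1}{r}$ entries for the root, sent without their subset labels. For each other vertex of the server at level $j$, it has one entry for each $j$-subset of $[1:M]$. This format does not depend on $\theta$.

The entries are distinct. A vertex uses only its own positions and those of its parent. The parent belongs to another server, and no two vertices of one server have the same parent. Because the positions are assigned by a uniform bijection, the query is a uniformly random list of distinct elements of $[1:L]$, for every $\theta$. This proves (\ref{eq:privacy}). In Example $A$, each server sees a uniformly random list of $13$ of the $14$ positions.

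\section{Conclusion}

For arbitrary functions over large fields, the capacity of private computation is $1-1/N$ for all $N,K\ge2$, apart from the value $4/7$ at $N=K=2$. The equality with the PIR capacity that holds for linear functions therefore does not extend to arbitrary functions. For dependent messages, the smallest download that can be guaranteed from the ratio $\kappa$ of joint to largest individual entropy is $\Dn(N,\kappa)H_{\max}$.

These results concern the full set of functions, or equivalently the worst case. They do not give the capacity of each particular set, such as three given dependent messages or the polynomials of a fixed degree. Our error term decays slowly, so the exact value of $C_q$ for small fields also remains open. With $T\ge2$ colluding servers and $K<(N+T)/(N-T)$, we do not know whether the bound of Theorem \ref{thm:coll} is achievable.

\end{document}
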